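\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M_p}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the interior estimates\\ for $p$-plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dinew's Pogorelov type estimate for $p$-plurisubharmonic solutions of a Monge--Amp\`ere type equation. The equation is differentiated along one family of rigid motions, chosen at the maximum point. No eigenvalue is differentiated, the second derivatives of the operator are never computed, and there is no division into cases. We also reprove the accompanying gradient estimate and Liouville theorem.
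\end{abstract}

\section*{Introduction}

The Laplacian of the restriction of a function $u$ to a minimal submanifold of $\R^n$ is the trace of $D^2u$ on the tangent space. Thus a $C^2$ function is subharmonic on all $p$-dimensional minimal submanifolds exactly when the eigenvalues of its Hessian satisfy
$$\la_{i_1}+\cdots+\la_{i_p}\geq0\qquad\text{whenever } i_1<\cdots<i_p.$$
Such functions are called \emph{$p$-plurisubharmonic}; see Harvey and Lawson \cite{HL}. The operator
$$\M(u)=\prod_{i_1<\cdots<i_p}(\la_{i_1}+\cdots+\la_{i_p})$$
is the Monge--Amp\`ere operator for $p=1$ and the Laplacian for $p=n$. Its Dirichlet problem belongs to the theory of Caffarelli, Nirenberg and Spruck \cite{CNS}.

Dinew \cite{Di} proved two interior estimates for this operator. The purpose of this note is to give simpler proofs of them, above all of the second.

\begin{theorem}[First order interior estimate]\label{A}
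Let $u\in C^3(B_r(x_0))\cap C^1(\overline{B_r(x_0)})$ be a $p$-plurisubharmonic solution of $\M(u)=f(x,u)$, with $f\geq0$ bounded and Lipschitz. Then $|Du(x_0)|$ is bounded in terms of $n$, $p$, $r$, $\sup|u|$ and $\|f\|_{C^{0,1}}$.
\end{theorem}

\begin{theorem}[Second order interior estimate]\label{B}
Let $\Om\subset\R^n$ be a bounded domain, and let $f\in C^{1,1}(\overline\Om\times\R)$ satisfy $f\geq f_0>0$. Let $u\in C^4(\Om)\cap C^{1,1}(\overline\Om)$ be a $p$-plurisubharmonic solution of $\M(u)=f(x,u)$. Let $w\in C^2(\Om)\cap C(\overline\Om)$ be $p$-plurisubharmonic, with $w>u$ in $\Om$ and $w=u$ on $\partial\Om$. Then for every $\delta>0$
$$(w-u)^{1+\delta}|D^2u|\leq C\quad\text{in }\Om,$$
where $C$ depends only on $\delta$, $n$, $p$, $f_0$, $\sup_\Om(|Du|+|Dw|)$ and $\|f\|_{C^{1,1}}$.
\end{theorem}

The difficulty in Theorem \ref{B} lies in the third order terms. In \cite{Di}, which follows Chou and Wang \cite{CW}, the Hessian is perturbed so that its largest eigenvalue becomes smooth, and this eigenvalue is differentiated twice. The result is combined with a formula for the second derivatives of $\M$. Two cases are then treated separately, according to the size of $\la_{n-p+1}/\la_1$, each with its own algebraic lemma.

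We avoid all of these steps. For a concave and rotation invariant equation, the second derivative of a solution along any Killing field is a subsolution of the linearized equation. We choose a field which at the maximum point is a top eigenvector of $D^2u$, and which turns at a rate given by the gradient of the weight. This yields an inequality free of third derivatives (Lemma \ref{key}). Two applications of the Cauchy--Schwarz inequality, the same for every index, finish the proof. They also show that $C=O(1/\delta)$ as $\delta\to0$.

Together the two estimates give the third result of \cite{Di}.

\begin{theorem}[Liouville theorem]\label{C}
Let $u$ be $p$-plurisubharmonic in $\R^n$, with $\M(u)$ a positive constant. If $C_1|x|^2-C_2\leq u(x)\leq C_3|x|^2+C_4$ for some positive constants $C_j$, then $u$ is a quadratic polynomial.
\end{theorem}

\noindent{\bf Relation to previous work.} Our test function is the usual one of Pogorelov \cite{Po} and Chou--Wang \cite{CW}. Differentiation along infinitesimal rotations is also classical. It is used for boundary estimates in \cite{CNS} and, to second order, in \cite{ITW}, and it is close to Krylov's method in \cite{Kr}. Our contribution is the choice of the field in Lemma \ref{key} and the resulting argument without cases.

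Estimates related to Theorem \ref{B} were proved by Chu and Jiao \cite{CJ} for $p=n-1$ and by Dong \cite{Do1,Do2}. Chu and Dinew \cite{CD} treat a general class of operators, with constant right hand side, $w=0$ and a large exponent. Their proof also uses the second derivatives of the operator and a division into cases. For the $\sigma_2$ and Monge--Amp\`ere equations, Hung, Liu and Trudinger \cite{HLT} have a three-point argument which allows Dini data.

For Theorem \ref{A} we use the two-point method of Ishii and Lions \cite{IL} in place of the matrix analysis of \cite{Di}. Only an upper bound for $f$ is needed. We claim no priority for this improvement: the method has recently been applied to $k$-Hessian equations \cite{LMZ,Ly}, and interior Lipschitz estimates for the sum of the $p$ smallest eigenvalues are obtained in \cite{TL}. Theorem \ref{C} is deduced by the usual rescaling, as in \cite{Di}. Hu and Jiao \cite{HJ} have removed the upper growth bound for $k$-Hessian equations; we do not pursue that question here.

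Section 1 contains the facts about $\M$ that we need and the main lemma. Sections 2, 3 and 4 contain the proofs of Theorems \ref{A}, \ref{B} and \ref{C}. The proof of Theorem \ref{B} uses nothing from Section 2.

\section{Preliminaries}

\subsection{Notation and conventions}
We fix $1\leq p\leq n$ and put $N=\binom np$. Eigenvalues are ordered as $\la_1\geq\cdots\geq\la_n$. The letter $J$ runs over the $p$-element subsets of $\{1,\dots,n\}$, and $\la_J=\sum_{i\in J}\la_i$. We write $P_p$ for the set of symmetric matrices with all $\la_J>0$. Subscripts on $u,g,\rho,\theta,\psi$ denote partial derivatives.

\subsection{The operator $\M$}
As in \cite{HL,Di}, let $\mathcal D_A$ be the derivation of $\Lambda^p\R^n$ induced by a symmetric matrix $A$:
$$\mathcal D_A(v_1\wedge\cdots\wedge v_p)=\sum_j v_1\wedge\cdots\wedge Av_j\wedge\cdots\wedge v_p.$$
It is symmetric, depends linearly on $A$, and has eigenvalues $\la_J$. For orthonormal $v_1,\dots,v_p$, its quadratic form at $v_1\wedge\cdots\wedge v_p$ equals $\sum_jA(v_j,v_j)$. Hence
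\begin{equation}\label{trace}
\sum_{j=1}^pA(v_j,v_j)\geq0\qquad\text{for }A\in\overline P_p\text{ and orthonormal }v_1,\dots,v_p.
\end{equation}
Moreover $P_p=\{A:\mathcal D_A>0\}$ is open and convex, and
$$G(A):=\log\M(A)=\log\det\mathcal D_A$$
is smooth and concave on $P_p$, because $\log\det$ is so on positive definite matrices. Clearly $G$ is invariant under orthogonal conjugation.

At $A=\mathrm{diag}(\la_1,\dots,\la_n)\in P_p$, the derivative of $G$ in a direction $E$ is
$$\tr(\mathcal D_A^{-1}\mathcal D_E)=\sum_J\frac1{\la_J}\sum_{i\in J}E_{ii}=\sum_iG_iE_{ii},\qquad G_i:=\sum_{J\ni i}\frac1{\la_J}>0.$$
This formula and (\ref{trace}) give
\begin{equation}\label{alg1}
\sum_iG_i\la_i=N,\qquad \sum_iG_iE_{ii}\geq0\quad\text{for }E\in\overline P_p.
\end{equation}
Since $0<\la_J\leq\la_i+(p-1)\la_1\leq p\la_1$ for $i\in J$, we also have
\begin{equation}\label{alg2}
|\la_i|\leq p\la_1,\qquad \M(A)^{1/N}\leq p\la_1,\qquad G_1\la_1\geq\frac1p.
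\end{equation}

\subsection{Differentiation along rigid motions}
Let $u\in C^4$ satisfy $D^2u\in P_p$. Put $g=G(D^2u)$, and let $L=\sum G^{ij}(D^2u)\partial_i\partial_j$ be the linearized operator. Then $Lu_k=g_k$, and $L=\sum G_i\partial_i^2$ at a point where $D^2u$ is diagonal.

\begin{lemma}\label{key}
Let $\theta\in C^2$, and suppose that $e^\theta\la_1(D^2u)$ has a local maximum at a point where $D^2u=\mathrm{diag}(\la_1,\dots,\la_n)$. Then at that point
\begin{equation}\label{main}
L\theta+\sum_iG_i\Big(1-\frac{2|\la_i|}{\la_1}\Big)\theta_i^2\leq-\frac{g_{11}}{\la_1}.
\end{equation}
\end{lemma}

\begin{proof}
Take the point to be the origin. Define a constant skew-symmetric matrix $S$ and a vector field $X$ by
$$Se_1=-\sum_{i\geq2}\theta_i(0)e_i,\qquad Se_i=\theta_i(0)e_1\quad(i\geq2),\qquad X(x)=e_1+Sx.$$
The flow $\Phi_t$ of $X$ consists of rigid motions, so $G(D^2(u\circ\Phi_t))=g\circ\Phi_t$. Differentiating twice at $t=0$ and using the concavity of $G$, we get
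$$L(XXu)\geq XXg.$$
Here $XXu=D^2u(X,X)+Du\cdot SX$, and likewise for $g$. At the origin
$$L(Du\cdot SX)=Dg\cdot SX+2\sum_iG_i\la_i\,e_i\cdot S^2e_i=Dg\cdot SX-2\sum_iG_i\la_i|Se_i|^2.$$
Subtracting, we find that at the origin
\begin{equation}\label{killing}
L\big(D^2u(X,X)\big)\geq g_{11}+2\sum_iG_i\la_i|Se_i|^2.
\end{equation}

Now let $\psi$ be the multiple of $e^{-\theta}$ with $\psi(0)=\la_1$. By hypothesis, $\psi|X|^2-D^2u(X,X)$ is nonnegative near the origin and vanishes there. At the origin $\psi_i=-\la_1\theta_i$, while $\partial_i|X|^2$ is $0$ for $i=1$ and $2\theta_i$ for $i\geq2$. Applying $L$ and using (\ref{killing}), we obtain
\begin{align*}
g_{11}&\leq L\psi-4\la_1\sum_{i\geq2}G_i\theta_i^2+2\sum_iG_i(\la_1-\la_i)|Se_i|^2\\
&=L\psi-2\sum_{i\geq2}G_i(\la_1+\la_i)\theta_i^2
\ \leq\ L\psi-2\sum_{i\geq1}G_i(\la_1-|\la_i|)\theta_i^2.
\end{align*}
Since $L\psi=\la_1\big(\sum_iG_i\theta_i^2-L\theta\big)$, this is (\ref{main}).
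\end{proof}

\begin{remark}
If $\la_1$ is simple, one can put $Se_i=b_ie_1$ for $i\geq2$ and optimize over the $b_i$. The result is $L\psi\geq g_{11}+2\sum_{i\geq2}G_i\psi_i^2/(\la_1-\la_i)$. This is essentially the inequality which \cite{Di} extracts from the second derivatives of $\la_1$ and of $\M$, by an argument credited there to W.~Dong and J.~Chu. Our choice of $b_i$ has no denominator, so the multiplicity of $\la_1$ plays no role.
\end{remark}

\section{First order estimate}
Theorem \ref{A} is contained in the following statement.

\begin{theorem}\label{grad}
Let $u\in C^2(B_r(x_0))$ be bounded and $p$-plurisubharmonic, with $\M(u)\leq\Lambda^N$ for some $\Lambda\geq0$. Then
$$|Du(x_0)|\leq256\Big(\Lambda r+\frac{8p}r\osc u\Big).$$
\end{theorem}

\begin{proof}
After shrinking the ball slightly and passing to $r^{-2}u(x_0+r\,\cdot)$, we may assume that $u\in C^2(\overline B_1)$, $x_0=0$ and $r=1$. Put $m=\osc u$ and fix $K>256(\Lambda+8pm)$. On $(0,2]$ the function $\omega(t)=t-\frac13t^{3/2}$ satisfies
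$$t/2\leq\omega\leq t,\qquad 0<\omega'\leq1,\qquad\omega''=-\frac1{4\sqrt t}.$$
It suffices to show that
$$Z(x,y)=u(x)-u(y)-K\omega(|x-y|)-4m|y|^2\leq0\quad\text{on }\overline B_1\times\overline B_1,$$
since $y=0$ then gives $|Du(0)|\leq K$.

Suppose that $Z$ has a positive maximum at $(x,y)$. Then $|y|<\frac12$ and $0<t:=|x-y|<\frac12$, so both points are interior. Let $e=(x-y)/t$. The Hessian of $\omega(|\cdot|)$ at $x-y$ is the quadratic form
$$Q(\xi)=\omega''(t)(\xi\cdot e)^2+\frac{\omega'(t)}t\,|\xi-(\xi\cdot e)e|^2.$$
Let $v_1,\dots,v_p$ be orthonormal eigenvectors for the $p$ smallest eigenvalues of $D^2u(y)$, with $v_1\cdot e\geq0$. The sum of these eigenvalues is the smallest factor of $\M(u)(y)$, so it is at most $\Lambda$. Put $z=e+sv_1$, where $s=(\sqrt t/8)^{1/2}$. Then $z\cdot e\geq1$, $z\cdot v_1\geq s$ and $|z|\leq2$, and
$$Q(z)\leq\omega''(t)+\frac{s^2}t=-\frac1{8\sqrt t}.$$
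The reflected vectors $v_j'=v_j-2(v_j\cdot z)z/|z|^2$ are again orthonormal. Take the second derivative of $Z$ in the direction $(v_j',v_j)$ and sum over $j$. By (\ref{trace}) for $D^2u(x)$,
\begin{align*}
0&\geq\sum_jD^2u(x)(v_j',v_j')-\sum_jD^2u(y)(v_j,v_j)-8pm-\frac{4KQ(z)}{|z|^4}\sum_j(v_j\cdot z)^2\\
&\geq-\Lambda-8pm+\frac{4K}{16}\cdot\frac{s^2}{8\sqrt t}=-\Lambda-8pm+\frac K{256}.
\end{align*}
This contradicts the choice of $K$.
\end{proof}

\section{Second order estimate}
We prove Theorem \ref{B} with an explicit dependence on $\delta$.

\begin{theorem}\label{hess}
Under the hypotheses of Theorem \ref{B} there is a constant $C$, depending only on $n$, $p$, $f_0$, $\sup_\Om(|Du|+|Dw|)$ and $\|f\|_{C^{1,1}}$, such that $w-u\leq C$ and
$$(w-u)^{1+\delta}|D^2u|\leq\frac C\delta\qquad\text{in $\Om$, for all }0<\delta\leq1.$$
\end{theorem}

The case $\delta>1$ of Theorem \ref{B} follows from the case $\delta=1$ and the bound for $w-u$.

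\begin{proof}
Put $\rho=w-u$ and $M=1+\sup_\Om(|Du|+|Dw|)$. Below, $C$ denotes constants depending only on the listed quantities.

By the inequality of arithmetic and geometric means, $\frac pn\Delta u=\frac1N\sum_J\la_J\geq f_0^{1/N}$. The divergence theorem then shows that balls in $\Om$ have radius at most $pMf_0^{-1/N}$. Hence $\rho\leq M\dist(\cdot,\partial\Om)\leq C$. Since $f\geq f_0$, we have $D^2u\in P_p$, and $\la_1\geq1/C$ by (\ref{alg2}). The $C^2$ function $g=G(D^2u)=\log f(x,u)$ therefore satisfies
\begin{equation}\label{g}
|Dg|\leq C,\qquad|D^2g|\leq C(1+|D^2u|)\leq C\la_1.
\end{equation}

Set
$$\theta=(1+\delta)\log\rho+\frac a2|Du|^2,\qquad a=\frac\delta{60p^2M^2}.$$
The function $e^\theta\la_1$ is positive and continuous in $\Om$ and tends to $0$ at $\partial\Om$, so it attains its maximum at some $x_0\in\Om$. It is enough to prove
\begin{equation}\label{goal}
a\rho\la_1\leq C\quad\text{at }x_0.
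\end{equation}
Indeed, $\rho^\delta\leq C$ and $0\leq a|Du|^2\leq1$, so (\ref{goal}) gives $\rho^{1+\delta}\la_1\leq e^\theta\la_1\leq C/\delta$ throughout $\Om$, and $|D^2u|\leq C\la_1$ by (\ref{alg2}).

From now on we work at $x_0$, in coordinates in which $D^2u$ is diagonal. We may assume that $a\rho\la_1\geq1$. Then
\begin{equation}\label{dtheta}
\theta_i=(1+\delta)\frac{\rho_i}\rho+au_i\la_i,\qquad|\theta_i|\leq\frac{2M}\rho+paM\la_1\leq3paM\la_1.
\end{equation}
Next,
$$L\theta=(1+\delta)\frac{L\rho}\rho+a\,Du\cdot Dg+\sum_iG_i\Big(a\la_i^2-(1+\delta)\frac{\rho_i^2}{\rho^2}\Big),$$
and $L\rho=Lw-N\geq-N$ by (\ref{alg1}). So Lemma \ref{key}, (\ref{g}) and $\rho\leq C$ give
\begin{equation}\label{sum}
\sum_iG_i\Big[a\la_i^2+\theta_i^2-(1+\delta)\frac{\rho_i^2}{\rho^2}-\frac{2|\la_i|}{\la_1}\theta_i^2\Big]\leq\frac C\rho.
\end{equation}
We bound the two negative terms by (\ref{dtheta}) and the Cauchy--Schwarz inequality:
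\begin{align*}
(1+\delta)\frac{\rho_i^2}{\rho^2}=\frac{(\theta_i-au_i\la_i)^2}{1+\delta}
&\leq\frac{\theta_i^2}{1+\delta/2}+\frac{(au_i\la_i)^2}{\delta/2}
\leq\Big(1-\frac\delta3\Big)\theta_i^2+\frac{2a^2M^2}\delta\la_i^2,\\
\frac{2|\la_i|}{\la_1}\theta_i^2
&\leq\frac\delta3\theta_i^2+\frac3\delta\,\frac{\theta_i^2}{\la_1^2}\,\la_i^2
\leq\frac\delta3\theta_i^2+\frac{27p^2a^2M^2}\delta\la_i^2.
\end{align*}
By the choice of $a$, their sum is at most $\theta_i^2+\frac a2\la_i^2$. Thus every bracket in (\ref{sum}) is at least $\frac a2\la_i^2$. Keeping only $i=1$ and using (\ref{alg2}), we conclude that
$$\frac C\rho\geq\frac a2G_1\la_1^2\geq\frac{a\la_1}{2p},$$
which is (\ref{goal}).
\end{proof}

\begin{remark}
Choosing $\delta=(1+|\log(w-u)|)^{-1}$ at each point gives
$$(w-u)|D^2u|\leq C\big(1+|\log(w-u)|\big).$$
\end{remark}

\section{Liouville theorem}
We use the Evans--Krylov estimate in the following form \cite[Section 17.4]{GT}. Let $u\in C^4(B_R)$ solve $G(D^2u)=\mathrm{const}$, where $G$ is $C^2$ and concave on an open convex set containing the range of $D^2u$. If the eigenvalues of $(G^{ij}(D^2u))$ lie in $[\mu^{-1},\mu]$, then
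\begin{equation}\label{EK}
\osc_{B_r}D^2u\leq C(r/R)^\alpha\osc_{B_R}D^2u\qquad(0<r\leq R),
\end{equation}
with $C$ and $\alpha>0$ depending only on $n$ and $\mu$.

\begin{proof}[Proof of Theorem \ref{C}]
As a $C^2$ solution of a smooth elliptic equation, $u$ is smooth \cite[Lemma 17.16]{GT}. For $R\geq1$ the function $u^R(y)=R^{-2}u(Ry)$ satisfies the same equation and the same growth bounds. Hence the sets $\{u^R<1\}$ lie in one fixed ball, on which $|Du^R|\leq C$ by Theorem \ref{grad}. Theorem \ref{hess}, applied with $w\equiv1$ on each component, gives
$$(1-u^R)^2|D^2u^R|\leq C\quad\text{in }\{u^R<1\},$$
with $C$ independent of $R$. Evaluating at $y=x/R$ and letting $R\to\infty$, we get $|D^2u(x)|\leq C$ for every $x\in\R^n$.

The numbers $\la_J$ are therefore bounded above. Their product is a positive constant, so they are also bounded away from zero. Thus the $G_i$ lie between two positive constants. Letting $R\to\infty$ in (\ref{EK}) shows that $D^2u$ is constant.
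\end{proof}

\end{document}
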